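\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}\def\bS{\mathbb{S}}
\def\cO{\mathcal{O}}\def\cK{\mathcal{K}}\def\cU{\mathcal{U}}\def\cY{\mathcal{Y}}
\def\fg{\mathfrak{g}}\def\fp{\mathfrak{p}}
\DeclareMathOperator{\rk}{rank}

\title{Hyper-K\"ahler manifolds of any dimension in products of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the hyper-K\"ahler manifolds of dimension at least four that are general zero loci of completely reducible homogeneous bundles with anticanonical determinant on a product of Grassmannians. There are exactly five families: the fourfolds of Beauville--Donagi and of Debarre--Voisin, and three families of Hilbert squares of K3 surfaces. The same list holds for tautological bundles on classical flag varieties.
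\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few locally complete families of projective hyper-K\"ahler manifolds are known explicitly. Two of them have the same shape as Mukai's models of K3 surfaces, namely zero loci of a homogeneous bundle on a Grassmannian. These are the varieties of lines on cubic fourfolds \cite{BD} and the Debarre--Voisin fourfolds \cite{DV}. One would like to know whether this construction can give further families, or even a new deformation type.

Benedetti \cite{Ben} proved that ordinary, symplectic and orthogonal Grassmannians contain no other fourfold of this kind, and Lee and Park \cite{LP} treated the exceptional Grassmannians. Both proofs list all the fourfolds with trivial canonical bundle and compute $\chi(\cO)$ for each. For an ordinary Grassmannian the list is finite in each dimension \cite{IIM}, but it has to be redone every time. Fatighenti's survey \cite[Section 5]{Fat} points out that higher dimensions and products of Grassmannians are left open. Products do contain more examples, which are Hilbert squares of K3 surfaces (see \cite{Thesis,IM} and the introduction of \cite{FMMR}).

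We prove that the known examples are the only ones, with no bound on the dimension or on the number of factors.

\begin{theorem}\label{main}
Let $X$ be a product of complex Grassmannians, and let $F$ be a globally generated, completely reducible homogeneous bundle with $\det F\cong K_X^{-1}$. Suppose that the zero locus $Y$ of a general section of $F$ is a hyper-K\"ahler manifold of dimension at least four. Then $\dim Y=4$, and $Y$ is isomorphic to a general zero locus of $F_0$ on $X_0$, for one of the five pairs of Table \ref{tab}.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
case & $X_0$ & $F_0$ & zero locus\\ \hline
(1) & $Gr(2,6)$ & $S^3\cU^*$ & Beauville--Donagi\\
(2) & $Gr(6,10)$ & $\Lambda^3\cU^*$ & Debarre--Voisin\\
(3) & $Gr(2,6)\times Gr(2,3)$ & $S^2\cU_1^*\otimes\cU_2^*$ & $S^{[2]}$, $S$ of genus $5$\\
(4) & $Gr(4,6)\times Gr(2,6)$ & $\Lambda^2\cU_1^*\otimes\cU_2^*$ & $S^{[2]}$, $S$ of genus $8$\\
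(5) & $Gr(2,4)^3$ & $\cU_1^*\otimes\cU_2^*\otimes\cU_3^*$ & $S^{[2]}$, $S$ a determinantal quartic
\end{tabular}
\caption{The five families; $\cU$ denotes a tautological subbundle}\label{tab}
\end{table}

All five cases are known to occur \cite{BD,DV,Thesis,IM}. In cases (3), (4) and (5), the section is a linear system, indexed by the last vector space, that cuts out the K3 surface $S$ in $\PP^5$, $Gr(2,6)$ and $\PP^3\times\PP^3$ respectively. The subspaces in the other factors are spanned by two points of $S$. Hilbert squares have Picard number at least two, so only (1) and (2) are locally complete.

The condition $\det F\cong K_X^{-1}$ is the usual adjunction condition. It is automatic when $\mathrm{Pic}(X)\to\mathrm{Pic}(Y)$ is injective, for instance on a single Grassmannian. The theorem classifies the manifolds $Y$, which can have many presentations: the bundle $(\cU_1^*\otimes\mathcal Q_2)\oplus S^3\cU_2^*$ on $Gr(2,6)\times Gr(2,8)$ gives case (1) again. The result extends to tautological bundles on classical flag varieties (Corollary \ref{flags}). We do not treat spinor bundles or exceptional groups.

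The proof uses no enumeration and no computer. Specializing to a singular cubic or trivector is a familiar way to find a K3 surface inside examples (1) and (2), see \cite{DV,DHOV}. In Section \ref{sing} we show that every hyper-K\"ahler zero locus, of dimension $2n$, has a degeneration of this kind, and that its singular locus $\Sigma$ is again a homogeneous zero locus. We also show that the vector of maximal minors of the Jacobian matrix is the $n$-th power of a polynomial bivector. In Section \ref{deg} we compare weights in this identity and bound the degrees of the equations of $\Sigma$. For $n=2$ this isolates a cubic summand of $F$, from which we recover $X_0$ in Section \ref{four}. Higher dimensions are excluded by induction in Section \ref{higher}.

\section{Preliminaries}

\subsection{Homogeneous bundles}

Let $X=\prod_i Gr(k_i,V_i)$ and $G=\prod_i GL(V_i)$. Let $\fg$ be the Lie algebra of $G$, and $\fp_x\subset\fg$ the stabilizer of $x\in X$. Each factor carries two tautological subbundles, $U_i\subset V_i\otimes\cO$ and $U_i^\perp\subset V_i^*\otimes\cO$. We treat them on the same footing. We write $U_p\subset V_p\otimes\cO$ for any of them, and $U_{\bar p}$ for the other one on the same factor.

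By a \emph{pair} $(X,F)$ we mean that $F=\bigoplus_j F_j$ is dual to
\[
E=\bigoplus_j E_j,\qquad E_j=\bigotimes_p S_{\lambda_{j,p}}U_p ,
\]
for some partitions $\lambda_{j,p}$. Every globally generated, completely reducible homogeneous bundle has this form. The fibres $E_x$ are subspaces of $\TT=\bigoplus_j\bigotimes_pS_{\lambda_{j,p}}V_p$, whose elements we view as tensors with slots in the spaces $V_p$. The dual space $\bS=\TT^*$ maps onto $H^0(X,F)$. We write $Y_s$ for the zero scheme of $s\in\bS$. The universal zero locus $\cY\subset X\times\bS$ is a vector bundle over $X$. At a point $x\in Y_s$, the differential of $s$ is
\[
\langle\eta,d_xs(u)\rangle=s(u\eta),\qquad u\in\fg,\ \eta\in E_x.
\]
We call the linear form $u\mapsto s(u\eta)$ the \emph{row} of $d_xs$ given by $\eta$.

The pair is \emph{anticanonical} if $\det F\cong K_X^{-1}$. In that case, with $r=\rk F$, we put
\[
J(x,s)=\Lambda^r d_xs\in\Lambda^{\dim X-r}T_xX .
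\]
On a smooth $Y_s$ of the expected dimension, $J$ is the inverse of a volume form $\Omega_s$.

\subsection{Hyper-K\"ahler manifolds}

Hyper-K\"ahler always means irreducible holomorphic symplectic. Let $Y$ be a connected projective manifold of dimension $2n\geq4$. We call $H\subset H^2(Y,\QQ)$ a \emph{Fujiki subspace} if $\int\alpha^{2n}$ is a non-zero multiple of $q(\alpha)^n$ on $H$, for a non-degenerate quadratic form $q$. If $Y$ is hyper-K\"ahler, then $H^2(Y,\QQ)$ is a Fujiki subspace \cite{Fuj}. By polarization, $\int\alpha\beta\gamma^{2n-2}$ is a fixed non-zero multiple of
\begin{equation}\label{fuj}
q(\gamma)^{n-2}\big(q(\alpha,\beta)q(\gamma)+(2n-2)q(\alpha,\gamma)q(\beta,\gamma)\big).
\end{equation}
If the second factor vanishes for all $\gamma$, its trace gives $q(\alpha,\beta)=0$, and then $\alpha=0$ or $\beta=0$. So \emph{two non-zero classes of a Fujiki subspace have non-zero product}.

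Besides the Beauville--Bogomolov decomposition \cite{Bea} and Deligne's global invariant cycle theorem \cite{Del}, we use the following results.
\begin{itemize}
\item (Verbitsky \cite{Ver}) If $\Delta\neq0$ is an effective divisor on a hyper-K\"ahler manifold of dimension $2n$, then $H^i(\cO(-\Delta))=0$ for $i<n$.
\item (Matsushita \cite{Mat}) The general fibre of a non-constant morphism from a projective hyper-K\"ahler manifold to a projective variety is finite or Lagrangian.
\item (Koll\'ar \cite{Kol}) Let $f:B\to T$ be a morphism of projective varieties, with $B$ smooth, and let $A$ be ample on $T$. Then $R^bf_*K_B$ is torsion free on $f(B)$, and $H^a(T,R^bf_*K_B\otimes A)=0$ for $a>0$.
\end{itemize}

\section{Singular zero loci}\label{sing}

\subsection{General points of the discriminant}

Let $\xi\neq0$ be a tensor in some fibre of $E$. Its \emph{supports} are the smallest subspaces $A_p\subset V_p$ such that $\xi$ belongs to $E_A=\bigoplus_j\bigotimes_pS_{\lambda_{j,p}}A_p$. The variety
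\[
Z=\{x: \xi\in E_x\}=\{x: A_p\subset U_{p,x}\text{ for all }p\}
\]
is a product of Grassmannians of the spaces $A_{\bar p}^\perp/A_p$. Let $W$ be the set of tensors in $\bigcup_x E_x$ whose supports have the same dimensions as those of $\xi$. It is open in a homogeneous vector bundle over a flag variety, and $T_\xi W=E_A+\fg\xi$. There are finitely many such strata $W$.

For $x\in Z$ put $I_x=E_A+\fp_x\xi$. By minimality of the supports, $u\xi\in E_x$ if and only if $uA_p\subset U_{p,x}$ for all $p$, that is, if $u$ is tangent to $Z$ at $x$. Hence $I_x=E_x\cap T_\xi W$, and $u\mapsto u\xi$ identifies the normal space $N_x$ of $Z$ with $T_\xi W/I_x$. Put
\[
F'=(E|_Z/I)^*,\qquad M=(T_\xi W)^\perp\subset\bS .
\]
The bundle $E|_Z$ is a sum of products of Schur functors of the $U_p/A_p$, and the homogeneous subbundle $I$ is a direct summand. So $(Z,F')$ is a pair. It is anticanonical if $(X,F)$ is, because $\det N=\det I^*$. The space $M$ restricts to an equivariant space of sections that generates $F'$, so $M\to H^0(Z,F')$ is surjective.

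For $s\in M$, the function $s|_W$ is critical at $\xi$. Its Hessian $H_s$ is a symmetric form on $R=T_\xi W/\CC\xi$, and
\begin{equation}\label{hess}
H_s(u\xi,\eta)=s(u\eta),\qquad u\in\fg,\ \eta\in T_\xi W.
\end{equation}
If $x\in Z\cap Y_s$, then $s$ vanishes on $W\cap E_x$, so $\bar I_x=I_x/\CC\xi$ is isotropic.

\begin{lemma}\label{mb}
Suppose that the general $Y_s$ is non-empty and connected. Let $D\subset\bS$ be an irreducible divisor of critical values of $\cY\to\bS$, and let $s\in D$ be general. Then there is a tensor $\xi$ as above, general in $E_A$, with the following properties.
\begin{enumerate}
\item[(a)] The section $s$ is general in $M$, and $H_s$ is non-degenerate. The critical locus over $s$ is $\Sigma=Y_s\cap Z$, a general zero locus of $F'$.
\item[(b)] Over a disc transverse to $D$ at $s$, the total space is smooth. The projection $t$ is a Morse--Bott function with critical locus $\Sigma$. The normal bundle of $\Sigma$, with its Hessian, is the oriented orthogonal bundle $\cK=\bar I^\perp/\bar I$.
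\item[(c)] $\rk\cK\geq2$. In particular $Y_s$ has non-critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $x\in Y_s$ is critical if and only if some $\xi\in E_x\setminus 0$ gives a zero row. This means that $s$ is conormal at $\xi$ to the stratum $W$ of $\xi$. As $s$ is general in $D$, the dual variety of $W$ is $D$. By the biduality theorem \cite[Chapter 1]{GKZ}, $\xi$ spans the conormal line of $D$, the point $(\xi,s)$ is general in the conormal bundle of $W$, and $H_s$ is non-degenerate. This proves (a).

Let $x\in\Sigma$. The map $d_xs$ sends $T_xZ$ onto $F'_x$. By \eqref{hess}, it induces a surjection $N_x\to\bar I_x^*$ with kernel $\cK_x$. So $d_xs$ has corank one, and its kernel is an extension of $\cK_x$ by $T_x\Sigma$. On this kernel the remaining equation has Hessian $s(uu'\xi)=H_s(u\xi,u'\xi)$. This proves (b), the orientation coming from $\det\cK\cong\det R\otimes\cO$.

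If $\cK=0$, the preimage of $D$ has the same dimension as the irreducible variety $\cY$, which is absurd. If $\rk\cK=1$, then $t=z^2$ near $\Sigma$, and $z$ is globally defined because $\cK$ is oriented. The nearby fibres are then disconnected.
\end{proof}

\subsection{Nodal degenerations}

We call $D$ \emph{nodal} if $\rk\cK=3$. Then $Y_s$ has transverse $A_1$ singularities along $\Sigma$. Let $\tilde Y$ be the blow-up of $\Sigma$ in $Y_s$. Its exceptional divisor $\Delta\subset\PP(\cK)$ is a smooth conic bundle over $\Sigma$. After the base change $t=\tau^2$, the total space has transverse threefold nodes, and the orientation of $\cK$ selects a small resolution. We obtain a smooth proper family with central fibre $\tilde Y$.

\begin{proposition}[Existence of a nodal divisor]\label{exist}
Let $(X,F)$ be anticanonical, with connected general zero locus $Y$ of dimension $2n\geq4$. Let $H\subset H^2(Y,\QQ)$ be a Hodge substructure, stable under monodromy, which contains the image of $H^2(X,\QQ)$. Suppose that $H$ is a Fujiki subspace and that $H^{2,0}\neq0$. Then the local monodromy on $H$ is trivial around every non-nodal divisor, a nodal divisor exists, and $Y$ is hyper-K\"ahler.
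\end{proposition}

\begin{proof}
Let $T$ be the local monodromy around $D$, and suppose that $\delta=T\alpha-\alpha\neq0$ for some $\alpha\in H$. The class $\delta$ comes from $H^2_c(\mathcal N)$, where $\mathcal N\subset Y$ is the part of the nearby fibre that is close to $\Sigma$. If $\rk\cK=d+1$, then $\mathcal N$ is a real vector bundle of rank $d$ over an $S^d$-bundle $\mathcal S\to\Sigma$. Hence $d\leq2$. If $d=1$, then $\mathcal N=\mathcal S\times\mathbb R$, so $\delta^2=0$. This is impossible in a Fujiki subspace. So $D$ is nodal.

Since $\cY$ is rational and $H^{2,0}\neq0$, the monodromy on $H$ is not trivial, by Deligne's theorem. It is generated by local monodromies. So some $D$ and $\delta$ as above exist.

On $\tilde Y$, the class $\delta$ is a combination of the disjoint components $\Delta_i$ of $\Delta$. For $h$ ample on $X$ we have $\delta h^{2n-1}=0$ and $\delta^2h^{2n-2}<0$. By \eqref{fuj}, $q(\delta)\neq0$, so $\Delta_i^{2n}\neq0$ for some $i$. Take a finite \'etale cover of $\tilde Y$ that is a product as in the Beauville--Bogomolov theorem. It contains a contractible prime divisor $\Delta'$ with $\Delta'^{2n}\neq0$. As $h^0(\cO(\Delta'))=1$, the K\"unneth formula shows that $\Delta'$ is pulled back from one factor. So there is only one factor. It is not a torus, since it contains rational curves, and it carries a non-zero $2$-form. Hence it is hyper-K\"ahler. All its holomorphic forms come from $\tilde Y$, so $\chi(\cO)$ is the same for both manifolds and the cover is trivial.
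\end{proof}

From now on $(X,F)$ is anticanonical and $Y$ is hyper-K\"ahler of dimension $2n\geq4$.

\begin{proposition}\label{sigma}
For a nodal divisor, $\Sigma$ is connected and $H^0(\Sigma,\cK)=0$. If $n\geq3$, then $\Sigma$ is hyper-K\"ahler of dimension $2n-2$.
\end{proposition}

\begin{proof}
Two components of $\Delta$ would give non-zero classes with zero product. Next, $H^0(\Sigma,\cK)=H^0(\cO_\Delta(-\Delta))$ injects into $H^1(\tilde Y,\cO(-2\Delta))$, which vanishes by Verbitsky's theorem.

The space $H^2(Y_s,\QQ)$ is the orthogonal of $\Delta$ in $H^2(\tilde Y,\QQ)$, and $q(\Delta)\neq0$. For $\alpha$ in this space, $\int_\Sigma\alpha^{2n-2}=-\frac12\int\Delta^2\alpha^{2n-2}$ is a fixed non-zero multiple of $q(\alpha)^{n-1}$. For $n\geq 3$, its image in $H^2(\Sigma,\QQ)$ is therefore a Fujiki subspace. It is stable under monodromy as $s$ varies in $M$. Proposition \ref{exist} now applies to $(Z,F')$.
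\end{proof}

\subsection{The Poisson structure}

\begin{proposition}\label{theta}
There is a regular section $\theta(x,s)\in\Lambda^2T_xX$ on the whole of $\cY$, tangent to the fibres over $\bS$, such that $\theta^n=J$. It is homogeneous of degree $\rk(F_j)/n$ in the $j$-th component of $s$, and it is $G$-equivariant up to a character.
\end{proposition}

\begin{proof}
Each smooth fibre has $n$ symplectic forms $\sigma$ with $\sigma^n=\Omega_s$. We first show that this $n$-valued section has no monodromy around a divisor $D$.

Suppose $D$ is nodal. On the smooth family over the $\tau$-disc, $\Omega$ extends to a relative volume form, so $\sigma$ extends holomorphically. The involution $\tau\mapsto-\tau$ multiplies $\sigma$ by a root of unity. It fixes $Y_s\setminus\Sigma$, so this root is $1$.

If $D$ is not nodal, the local monodromy on $H^2$ is trivial, so the Hodge structure extends across $t=0$ \cite{Gri}. Write $\Omega=f(t)\sigma_0^n$, where $\sigma_0$ generates the extended line $H^{2,0}$. By Lemma \ref{mb}, $\int|\Omega|^2$ is bounded below by a positive constant and is $O(|\log|t||)$. So $f$ is a unit, and $\sigma$ is single valued.

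Thus $\theta$, a suitable multiple of $\sigma^{-1}$, is defined over the complement of the critical values. Let $dv$ be a constant holomorphic volume form on $\bS$. Then $\Omega\wedge dv$ is a volume form on $\cY$, and its contraction with $\theta$ is a multiple of $\sigma^{n-1}\wedge dv$. By the Fujiki relation, $\int_{Y_s}(\sigma\bar\sigma)^{n-1}h^2$ is a constant multiple of $(\int_{Y_s}|\Omega_s|^2)^{(n-1)/n}$. This function of $s$ is locally integrable on $\bS$, because $\int_{Y_s}|\Omega_s|^2$ is. So $\theta$ is locally $L^2$ on $\cY$, and it extends holomorphically.

As $\theta$ is unique up to a root of unity, it inherits the homogeneity and equivariance of $J$. In particular it is polynomial in $s$.
\end{proof}

\section{The equations of the singular locus}\label{deg}

Fix a nodal divisor and $s,\xi,\Sigma$ as in Lemma \ref{mb}. Choose splittings $V_i=V_i^0\oplus V_i^1\oplus V_i^2$ such that
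\[
V_i^0=\bigcap_{x\in\Sigma}U_{i,x},\qquad V_i^0\oplus V_i^1=\sum_{x\in\Sigma}U_{i,x},
\]
and put $(V_i^*)^a=(V_i^{2-a})^*$. For every $p$ we then have $A_p\subset V_p^0$ and
\[
U_p|_\Sigma=V_p^0\oplus\bar U_p,\qquad \bigcap_{x\in\Sigma}\bar U_{p,x}=0,\qquad\sum_{x\in\Sigma}\bar U_{p,x}=V_p^1 .
\]
We call $p$ \emph{moving} if $V_p^1\neq0$, and we put $\ell_p=\rk\bar U_p$.

Giving $V_p^a$ the degree $a$ grades $\TT$, $\fg$ and $E|_\Sigma$. The part of $E_j$ of degree $t$ is
\begin{equation}\label{pieces}
E_j^t=\bigoplus_{\sum|\beta_p|=t}\ \bigotimes_p\big(S_{\beta_p}\bar U_p\otimes S_{\lambda_{j,p}/\beta_p}V_p^0\big).
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{bound}
Every component $\xi_j$ of $\xi$ is non-zero, and
\[
1\leq\sum_{t\geq3}(t-2)\rk E^t\leq n-1 .
\]
\end{theorem}

The first assertion implies that $\lambda_{j,p}$ has at most $\dim A_p$ rows. So the skew Schur functors in \eqref{pieces} are non-zero for all $\beta_p\subset\lambda_{j,p}$.

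\subsection{The upper bound}

Let $J'$ be the analogue of $J$ for the pair $(Z,F')$. Fix $x\in\Sigma$, and let $a\in M$ and $b\in\bS$ vanish at $x$. Consider the linear forms $b$ and $H_a(\eta,\cdot)$ on $N_x$, where $\eta$ runs through a basis of $\bar I_x$. There are $\dim N_x-2$ of them, so their exterior product can be viewed as an element $\nu(a,b)\in\Lambda^2N_x$.

\begin{lemma}\label{ident}
There is a polynomial $c$ on $M$ such that, for all such $a$ and $b$,
\begin{equation}\label{id}
\theta(x,a)^{n-1}=c(a)J'(x,a),\qquad c(a)\,[\partial_b\theta(x,a)]=\nu(a,b).
\end{equation}
Here $\nu$ is suitably normalized, and the brackets denote the image in $\Lambda^2N_x$. Moreover $\xi_j\neq0$ for all $j$.
\end{lemma}

\begin{proof}
Let $a\in M$ be general. The Hamiltonian vector fields of $\theta$ on $Y_a$ preserve its singular locus $Y_a\cap Z$, so $\theta$ is tangent to this connected manifold. This gives the first identity, with $c$ a rational function on $M$. By Lemma \ref{mb}(c), applied to $(Z,F')$, the general member of any divisor of $M$ has a zero where $J'\neq0$. So $c$ has no poles.

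Now differentiate $\theta^n=J$ in the direction $b$. The row of $d_xa$ given by $\xi$ is zero, and its derivative is the form $b$ on $N_x$. The rows given by $\bar I_x$ are the forms $H_a(\eta,\cdot)$. So both sides of $n\theta^{n-1}\wedge\partial_b\theta=\partial_bJ$ lie in $\Lambda^{2n-2}T_xZ\wedge\Lambda^2T_xX$. Up to non-zero constants, their images in $\Lambda^{2n-2}T_xZ\otimes\Lambda^2N_x$ are $cJ'\otimes[\partial_b\theta]$ and $J'\otimes\nu$. This gives the second identity.

If $\xi_j=0$, then $T_\xi W$ has no $j$-th component, because $\xi$ is general in $E_A$. We can then find $a,b$ with zero $j$-th components and $\nu(a,b)\neq0$. But $\partial_b\theta(x,a)=0$, since $\theta$ has positive degree in the $j$-th component.
\end{proof}

For $a\in\bS$, let $a_t$ be its restriction to the degree $t$ part of $\TT$, and put
\[
a(z)=\sum_t z^{t-2}a_t .
\]
The spaces $E_x$, for $x\in\Sigma$, span the parts of $\TT$ of degrees $0$ and $1$. So $s_0=s_1=0$, and $s(z)$ has the limit $s(0)=s_2$. Every $s(z)$ lies in $M$ and vanishes on $\Sigma$.

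\begin{lemma}\label{limit}
We have $R=R^0\oplus R^1\oplus R^2$, and the form $H_{s_2}$ is non-degenerate. For this form, $\bar I_x^\perp/\bar I_x\subset N_x$ is concentrated in degree $1$.
\end{lemma}

\begin{proof}
The tensor $\xi$ has degree $0$, and $\fg$ has degrees at most $2$. We have $R^0\subset\bar I_x\subset R^0\oplus R^1$. The $\bar I_x$ span $R^0\oplus R^1$ and intersect in $R^0$, by the corresponding properties of the $\bar U_{p,x}$.

A vector that is $H_s$-orthogonal to $R^0\oplus R^1$ defines a section of $\cK$. By Proposition \ref{sigma} it lies in every $\bar I_x$. Hence $(R^0\oplus R^1)^\perp=R^0$. So $H_s$ pairs $R^0$ perfectly with $R^2$, and is non-degenerate on $R^1$. The block $H_s(R^a,R^b)$ depends only on $s_{a+b}$, so these blocks make up $H_{s_2}$. The last assertion follows from $R^0\subset\bar I_x$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{bound}]
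Let $g_z\in G$ act by $z^{a-1}$ on $V_p^a$. It fixes $\Sigma$ pointwise. The map $a\mapsto a(z)$ is composition with $g_z$, followed by a rescaling of each summand. By Proposition \ref{theta} there is an integer $w$ such that
\begin{equation}\label{equiv}
\theta(x,a(z))=z^wg_z^{-1}\theta(x,a)\qquad\text{whenever }a(x)=0 .
\end{equation}
By Lemma \ref{limit} we can choose $b=b_1$, vanishing at $x$, with $\nu(s_2,b)\neq0$. This bivector has degree $2$. By \eqref{id}, we have $c(s_2)\neq0$, and $[\partial_b\theta(x,s_2)]$ is non-zero of degree $2$. Differentiating \eqref{equiv} at $s_2$ in the direction $b$ gives $z^{-1}=z^{w-2}$. So $w=1$.

The bivector $\theta(x,s)$ is tangent to $\Sigma$, so it is fixed by $g_z$. Therefore
\[
c(s(z))\,J'(x,s(z))=z^{n-1}c(s)\,J'(x,s).
\]
Here $c(s)\neq0$ by \eqref{id}. Since also $c(s_2)\neq0$, we conclude that
\begin{equation}\label{order}
J'(x,s(z))\ \text{ vanishes to order exactly } n-1 \text{ at } z=0 .
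\end{equation}
All rows of the differential of $s(z)$ on $Z$ are regular at $z=0$. For $t\geq3$, the $\rk E^t$ rows given by $E^t_x$ are divisible by $z^{t-2}$. This proves the bound.
\end{proof}

\subsection{The lower bound}

\begin{proof}[End of the proof of Theorem \ref{bound}]
Suppose that $E^t=0$ for all $t\geq3$. Let $\mathbb A\subset\bS$ be the space of forms concentrated in degrees at least $3$. These forms lie in $M$ and vanish on $\Sigma$. Hence there is a polynomial $f$ on $\mathbb A$ such that
\[
J'(x,s_2+a)=f(a)J'(x,s)\qquad\text{for all }x\in\Sigma .
\]
It is not constant: $f(s-s_2)=1$, while $f(0)=0$ by \eqref{order}.

Let $P_x\subset\TT$ be the span of the tensors of degree at least $3$ that have at most one slot outside the spaces $U_{p,x}$. Computing at $x$, we see that $f$ is invariant under translation by the forms that vanish on $P_x$. This holds for every $x\in\Sigma$. So $f(a)$ depends only on the restriction of $a$ to $P=\bigcap_{x\in\Sigma}P_x$, and in particular $P\neq0$.

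The spaces $P_x$ are compatible with the decomposition of $\TT$ into Schur functors of the $V_p^a$. If a component of a tensor of $P$ has a slot in some $V_p^2$, then it also has slots of degree $1$, and these lie in the spaces $\bar U_{p',x}$ for all $x$. Such a component is zero. So the tensors of $P$ have no slots of degree $2$.

Consider a non-zero component of $P$, of type $\bigotimes_pS_{\beta_p}V_p^1$, in the summand $j$. As $E$ has no part of degree at least $3$, we have $S_{\beta_p}\bar U_p=0$ for some $p$. The exceptional slot belongs to this $p$, so the other $\beta_{p'}$ are empty, by the argument just used. Moreover $\beta_p$ has $\ell_p+1$ rows, the last of length one. Removing that box gives a non-zero term of \eqref{pieces}, so $|\beta_p|=3$. There are two cases.

\emph{Case $\beta_p=(2,1)$, $\ell_p=1$.} The tensors in question have the form $(v\wedge u)\otimes u$ with $u\in\bar U_{p,x}$. Such a tensor determines $\bar U_{p,x}$, so it cannot serve for all $x$.

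\emph{Case $\beta_p=(1,1,1)$, $\ell_p=2$.} The tensors are decomposable, and their support contains every $\bar U_{p,x}$. So $\dim V_p^1=3$. The isotropic planes of a non-zero skew form on $V_p^1$ all contain its kernel. Hence $s_2$ vanishes on the part of the summand $j$ of type $\Lambda^2V_p^1$.

Since $\xi_j\neq0$, there is a non-zero $\eta\in E^2_{j,x}$ with two skew slots in $\bar U_{p,x}$ and all other slots in the supports of $\xi$. A tangent vector to $Z$ lifts to some $u\in\fg$ that kills these supports. The degree $2$ part of $u\eta$ is then of type $\Lambda^2V_p^1$, and its degree $3$ part has a slot in $V_p^2$. So if $a\in\mathbb A$ vanishes on all tensors with a slot of degree $2$, the row of $d_x(s_2+a)$ given by $\eta$ is zero on $T_xZ$. Thus $f(a)=0$. Such forms $a$ realize every restriction to $P$, so $f=0$, a contradiction.
\end{proof}

\section{Fourfolds in products of Grassmannians}\label{four}

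In this section $n=2$. By Theorem \ref{bound}, $E^3=E_j^3$ is a line bundle for some $j$, and $E^t=0$ for $t\geq4$.

In \eqref{pieces}, the term of highest degree is obtained by taking for $\beta_p$ the first $\ell_p$ rows of $\lambda_{j,p}$. It has rank one. If $p$ is moving, the remaining rows are fewer than $\dim V_p^0$, so they must be empty. Then $\lambda_{j,p}$ is empty or is a rectangle with $\ell_p$ rows. If $p$ is not moving, then $S_{\lambda_{j,p}}U_p$ is a line bundle. Therefore
\begin{equation}\label{core}
F_j=\Phi\big((U_p^*)_{p\in\Pi}\big)\otimes L ,
\end{equation}
where $\Pi$ is a set of moving indices, $L$ is a globally generated line bundle, and $\Phi$ is one of five cubic functors:
\[
\begin{array}{c|ccccc}
\Phi& S^3&\Lambda^3&S^2\otimes\mathrm{id}&\Lambda^2\otimes\mathrm{id}&\mathrm{id}\otimes\mathrm{id}\otimes\mathrm{id}\\ \hline
(\ell_p)_{p\in\Pi}&1&3&(1,1)&(2,1)&(1,1,1)
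\end{array}
\]
They correspond to the five rows of Table \ref{tab}.

\begin{theorem}\label{fourfolds}
The general zero locus $Y$ lies in a subvariety $B\subset X$ isomorphic to $X_0$, on which $L$ is trivial. The tautological bundles of $X_0$ are quotients of the $U_p|_B$, $p\in\Pi$, by constant subspaces, and $Y\subset B$ is a general zero locus of $F_0$.
\end{theorem}

\subsection{Reduction to one summand}

For subspaces $C_p\subset V_p$, $p\in\Pi$, let $\bS_C$ be the space of forms on the summand $j$ of $\TT$ that vanish on every tensor with a slot in some $C_p$. Where $C_p\subset U_p$, put
\[
\cU_p=U_p/C_p,\qquad F_C=\Phi((\cU_p^*))\otimes L\subset F_j .
\]
The bundle $F_C$ is generated by $\bS_C$.

\begin{lemma}\label{red}
For $s\in\bS$ general, there is a connected projective manifold $B$ with $Y_s\subset B\subset X$ such that, for $C_p=\bigcap_{b\in B}U_{p,b}$, the following hold.
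\begin{enumerate}
\item[(a)] $K_B^{-1}=\det F_C$, and $Y_s$ is the zero locus in $B$ of a general element of $\bS_C$.
\item[(b)] For $x\in Y_s$, the polynomial $a\mapsto\theta(x,s+a)$ on $\{a\in\bS_C:a(x)=0\}$ has degree at most $\frac12\rk F_C$.
\item[(c)] $H^b(B,\cO_B)=0$ for $b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C=0$ and with the zero locus of the components of $s$ other than the $j$-th. At each step we keep only the connected component containing $Y_s$. If the common subspaces $C'_p$ on the current variety are not all equal to the $C_p$, pass to the zero locus of the induced general section of $F_C/F_{C'}$, and replace $C$ by $C'$. This process stops, and gives (a) by adjunction.

Adding an element of $\bS_C$ to $s$ changes none of the successive equations of $B$. So if we rescale $s|_B$ by $\mu$ in this way, then $Y_s$ is unchanged and $J$ is multiplied by $\mu^{\rk F_C}$. Hence $\theta$ is homogeneous of degree $\frac12\rk F_C$ in the component of $s$ in $\bS_C$. This proves (b).

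Let $\varphi$ be the morphism from $B$ defined by the $\cU_p$ and $L$. Then $K_B^{-1}$ is the pull-back of an ample bundle. By Koll\'ar's theorem, $H^b(\cO_B)=H^0(R^b\varphi_*\cO_B)$ injects into $H^b(\cO)$ of a general fibre. The zero loci $Y$ cover $B$ and are unions of fibres, so this restriction factors through $H^b(\cO_Y)$. The indices of $\Pi$ are moving, so $\varphi|_Y$ is not constant. By Matsushita's theorem the symplectic form vanishes on the general fibre. This proves (c).
\end{proof}

In the rest of this section put $m_p=\rk\cU_p$ and $r=\rk F_C$. Thus $\dim B=r+4$.

\begin{lemma}\label{half}
We have $m_p\geq\ell_p$. Let $\rho$ be the dimension of the part of $\Phi((\CC^{m_p-\ell_p}\oplus\CC^{\ell_p})_p)$ of total degree at least $2$ in the spaces $\CC^{\ell_p}$. Then $\rho\leq r/2$.
\end{lemma}

\begin{proof}
Specialize a general section to the nodal section $s$ of Section \ref{deg}, along a general line. Every $x\in\Sigma$ is a limit of points of the smooth fibres. So the limit subspaces, still denoted $C_p$, lie in $V_p^0$, and Lemma \ref{red}(b) remains true at $(x,s)$.

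Choose complements of the $C_p$ in the $V_p^0$. Let $a\in\bS_C$ be the component of $s$ on the tensors of the summand $j$ that have no slot in any $C_p$ and no slot of degree $2$. It lies in $M$ and vanishes on $\Sigma$. Put $s^\mu=s+\mu a$. By \eqref{equiv} and \eqref{id}, the value at $z=0$ of
\[
z^{-1}\theta(x,s^\mu(z))=c(s^\mu(z))\cdot z^{-1}J'(x,s^\mu(z))
\]
is a polynomial in $\mu$ of degree at most $r/2$. It is non-zero at $\mu=0$, by \eqref{order}. To compute it, divide the row given by $E^3$ by $z$, and set $z=0$. The rows given by $E^2\oplus E^3$ then involve only tangent vectors of degree $0$. Among them, the $\rho$ rows with no slot in any $C_p$ are proportional to $1+\mu$. So the polynomial is divisible by $(1+\mu)^\rho$.
\end{proof}

\begin{lemma}\label{twist}
We have $m_p>\ell_p$ for all $p\in\Pi$.
\end{lemma}

\begin{proof}
Suppose $m_p=\ell_p$. Then $\Phi$ involves $\cU_p$ through a power of its determinant, so a non-zero tensor in $(F_C^*)_b$ determines $\cU_{p,b}$. Consider the family of zero loci in $B$ over $\bS_C$, and a general point of a divisor of critical values. By generic smoothness, the zero rows at all critical points are given by the conormal line of this divisor. So these points lie in one fibre of the map from $B$ to the Grassmannian defined by $\cU_p$.

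If $T$ is the local monodromy, the classes $T\alpha-\alpha\in H^2(Y,\QQ)$ are supported near this fibre. Their product with the non-zero class $c_1(\cU_p)$ therefore vanishes, so they are zero. The monodromy over $\bS_C$ is thus trivial. By Deligne's theorem, $H^{2,0}(Y)$ comes from a projective bundle over $B$. This contradicts Lemma \ref{red}(c).
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{fourfolds}]
Let $d_p$ be the degree of $\Phi$ in $\cU_p$, and put $N_p=d_pr/m_p$. Then $K_B^{-1}=L^r\otimes\bigotimes_p(\det\cU_p^*)^{N_p}$. We apply Proposition \ref{ko}, using for each $p$ either $\cU_p$ or $\det\cU_p$. We get
\begin{equation}\label{ineq}
r+4\geq\sum_{p\in\Pi}\max\big(m_p(N_p-m_p),\,N_p-1\big).
\end{equation}
If $L|_B$ is not trivial, we may add $r-1$ to the right side. We now go through the five functors, using Lemma \ref{twist} each time.

\emph{The functor $S^3$.} Here $m\geq2$, and \eqref{ineq} gives $(m^3+2m)/3\leq4$. So $m=2$.

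\emph{The functor $\Lambda^3$.} Here $m\geq4$ and $\rho=3m-8$, so Lemma \ref{half} gives $m\geq6$. By \eqref{ineq}, $m(m^2-6m+2)/3\leq4$. So $m=6$.

In the other cases, let $m\geq2$ be the rank of the last bundle, and write $r=gm$. Let $\kappa$ be the sum of the squares of the other ranks. Then \eqref{ineq} gives
\begin{equation}\label{ineq2}
gm+\max\big(m(g-m),\,g-1\big)\leq\kappa+4 .
\end{equation}
So $4g-\kappa\leq8$ if $m=2$, and $4g-\kappa\leq5$ if $m\geq3$.

\emph{The functor $S^2\otimes\mathrm{id}$.} Here $m_1\geq2$ and $4g-\kappa=m_1^2+2m_1$. So $(m_1,m)=(2,2)$.

\emph{The functor $\Lambda^2\otimes\mathrm{id}$.} Here $m_1\geq3$. If $m_1=3$, then $\rho=m+2$, so $m\geq4$ by Lemma \ref{half}. This contradicts \eqref{ineq2}. If $m_1\geq4$, then $4g-\kappa=m_1^2-2m_1$ forces $(m_1,m)=(4,2)$.

\emph{The triple product.} Order the ranks as $2\leq m_1\leq m_2\leq m$. Then $gm\geq\kappa$, so $g\leq5$ by \eqref{ineq2}. Hence $m_1=m_2=2$ and $4g-\kappa=8$. So $m=2$.

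In every case the numbers $(m_p,N_p)$ are those of Table \ref{tab}, and $\dim B=\sum m_p(N_p-m_p)$. So $L|_B$ is trivial, and $B\cong X_0$ by Proposition \ref{ko}. No proper subspace of $H^0(X_0,\cU_p^*)$ generates $\cU_p^*$. Hence $\bS_C$ maps onto $H^0(X_0,F_0)$, and $Y$ is a general zero locus of $F_0$.
\end{proof}

\section{The cases of higher dimension and of flag varieties}\label{higher}

\begin{lemma}\label{three}
Let $Y\subset X_0$ be a general zero locus in Table \ref{tab}. Let $\cU'_p$ be the quotient of $\cU_p|_Y$ by $\bigcap_{y\in Y}\cU_{p,y}$. Then $\Phi((\cU'_p))$ has rank at least $3$.
\end{lemma}

\begin{proof}
In cases (1) and (2), apply Section \ref{four} to the pair $(X_0,F_0)$ itself. We have $\rk\cU=2\ell$ and $\dim A\geq\ell$, so $V^0=A$. The common subspace specializes to a subspace of $A$ that lies in $\cU_y$ for every point $y$ of the nodal fibre. It is not all of $A$, since that fibre is not contained in $Z$. So $\rk\cU'>\ell$, and $\Phi(\cU')$ has rank at least $4$.

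In the other cases, $S$ is a general linear section spanning a projective space of dimension at least $8$. So six general points of $S$ are general points of $\PP^5$, $Gr(2,6)$ or $\PP^3\times\PP^3$. The subspaces spanned by three such pairs have no common vector. Hence $\cU'_p=\cU_p$, except possibly for the last factor, where $\cU'_p\neq0$ because $p$ is moving. The rank is therefore at least $3$, $6$ and $4$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=2$ this is Theorem \ref{fourfolds}. If there is an example with $n\geq3$, then by Proposition \ref{sigma} there is one with $n=3$. Its singular locus $\Sigma$ is a hyper-K\"ahler fourfold, and is a general zero locus for the anticanonical pair $(Z,F')$.

Apply \eqref{core} and Theorem \ref{fourfolds} to this pair. The bundle $F'^*$, and hence $E|_Z$, has a summand $\Phi((U_p/A_p))\otimes L^{-1}$ with $L$ trivial on $\Sigma$. This summand contributes $\Phi((\bar U_p))$ to $E^3$. So $\rk E^3\geq3$ by Lemma \ref{three}. But Theorem \ref{bound} gives $\rk E^3\leq2$.
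\end{proof}

By a classical flag variety we mean a product of varieties of flags, or of flags that are isotropic for a non-degenerate symmetric or skew form. In the symmetric case we take subspaces of less than half the dimension. The spinor varieties still occur, as $OGr(k,2k+1)$. A bundle is \emph{tautological} if it is a sum of tensor products of Schur functors of the bundles $U^*$ and $V/U$, where $U$ runs through the members of the flags.

\begin{corollary}\label{flags}
Theorem \ref{main} holds for tautological bundles with anticanonical determinant on classical flag varieties, the section being given by general tensors.
\end{corollary}

\begin{proof}
A flag variety of this kind is a general zero locus in a product of Grassmannians. The incidences are given by bundles $U_a^*\otimes V/U_{a+1}$, and the isotropy by $S^2U^*$ or $\Lambda^2U^*$ for the largest subspace. Restriction is injective on Picard groups. Adding these summands to $F$ therefore gives an anticanonical pair with the same zero loci.
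\end{proof}

\appendix
\section{A characterization of products of Grassmannians}

For one line bundle, the next statement is a form of the Kobayashi--Ochiai theorem \cite{KO}. We adapt their use of vanishing theorems to Schur functors.

\begin{proposition}\label{ko}
Let $B$ be a connected projective manifold with $H^b(\cO_B)=0$ for $b>0$. Let $\cU_p\subset V_p\otimes\cO_B$ be subbundles of ranks $m_p>0$ with $H^0(\cU_p)=0$. Suppose that $K_B^{-1}=\bigotimes_p(\det\cU_p^*)^{N_p}$ with $N_p\geq m_p$. Then
\[
\dim B\geq\sum_pm_p(N_p-m_p).
\]
If equality holds and $N_p>m_p$ for all $p$, then $B\cong\prod_pGr(m_p,N_p)$, and the $\cU_p$ are the tautological bundles.
\end{proposition}

\begin{proof}
Let $\varphi:B\to\prod Gr(m_p,V_p)$ be the classifying map. Let $\mathcal S=\bigotimes S_{\lambda_p}\cU_p$, where $\lambda_p$ has at most $m_p$ rows and at most $N_p-m_p$ columns. It is the direct image of a line bundle $\mathcal L$ on the product $\tilde B\to B$ of the complete flag bundles of the $\cU_p$. For each $p$, the coefficient of the $a$-th Chern root of $\cU_p^*$ in $\mathcal L-K_{\tilde B}$ is
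\[
N_p-\lambda_{p,m_p+1-a}+m_p+1-2a .
\]
These numbers are positive and strictly decreasing in $a$. So $\mathcal L-K_{\tilde B}$ is the pull-back of an ample bundle on a product of flag varieties. Koll\'ar's theorem and flat base change give
\[
H^b(B,\mathcal S)=H^0\Big(R^b\varphi_*\cO_B\otimes\bigotimes S_{\lambda_p}\cU_p\Big)\subset H^0(R^b\varphi_*\cO_B)\otimes\bigotimes S_{\lambda_p}V_p .
\]
For empty partitions this says $H^0(R^b\varphi_*\cO_B)=H^b(\cO_B)$. So $H^b(B,\mathcal S)=0$ for $b>0$. A section of $\mathcal S$ is a constant tensor whose supports lie in all the fibres of the $\cU_p$. So $H^0(B,\mathcal S)=0$ unless all $\lambda_p$ are empty.

Let $\Gamma$ be the zero locus of a general section of $\bigoplus_p(\cU_p^*)^{\oplus(N_p-m_p)}$. The terms of its Koszul complex are sums of bundles $\mathcal S$. So $\chi(\cO_\Gamma)=1$. In particular $\Gamma$ is non-empty, which gives the inequality.

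If equality holds, then $\Gamma$ is one point. General linear maps $V_p\to\CC^{N_p}$ define a morphism $f:B^\circ\to\prod Gr(m_p,N_p)$, where $B\setminus B^\circ$ has codimension at least two. Its general fibre is $\Gamma$, so it is birational. It preserves canonical bundles, so it is \'etale, and hence an open immersion. Its image meets every divisor of the target, because a non-zero effective class is a non-negative combination of the $c_1(\cU_p^*)$ and stays non-zero on $B$. So $f$ is an isomorphism in codimension one. An ample divisor on $B$ corresponds to a big, hence ample, divisor on the product of Grassmannians. The two have the same section ring, so $f$ extends to an isomorphism.
\end{proof}

\begin{thebibliography}{DHOV20}\small
\bibitem[Bea83]{Bea} A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. \emph{J. Differential Geom.} 18, 1983.
\bibitem[BD85]{BD} A. Beauville and R. Donagi. La vari\'et\'e des droites d'une hypersurface cubique de dimension 4. \emph{C. R. Acad. Sci. Paris} 301, 1985.
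\bibitem[Ben16]{Ben} V. Benedetti. Manifolds of low dimension with trivial canonical bundle in Grassmannians. arXiv:1609.02695.
\bibitem[Ben18]{Thesis} V. Benedetti. \emph{Sous-vari\'et\'es sp\'eciales des espaces homog\`enes}. Thesis, Aix-Marseille, 2018.
\bibitem[DHOV20]{DHOV} O. Debarre, F. Han, K. O'Grady and C. Voisin. Hilbert squares of K3 surfaces and Debarre--Voisin varieties. \emph{J. \'Ec. polytech. Math.} 7, 2020.
\bibitem[DV10]{DV} O. Debarre and C. Voisin. Hyper-K\"ahler fourfolds and Grassmann geometry. \emph{J. reine angew. Math.} 649, 2010.
\bibitem[Del71]{Del} P. Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40, 1971.
\bibitem[Fat22]{Fat} E. Fatighenti. Topics on Fano varieties of K3 type. arXiv:2206.06204.
\bibitem[FMMR23]{FMMR} E. Fatighenti, F. Meazzini, G. Mongardi and A. T. Ricolfi. Hilbert squares of degeneracy loci. \emph{Rend. Circ. Mat. Palermo} 72, 2023.
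\bibitem[Fuj87]{Fuj} A. Fujiki. On the de Rham cohomology group of a compact K\"ahler symplectic manifold. \emph{Adv. Stud. Pure Math.} 10, 1987.
\bibitem[GKZ94]{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.
\bibitem[Gri70]{Gri} P. Griffiths. Periods of integrals on algebraic manifolds III. \emph{Publ. Math. IH\'ES} 38, 1970.
\bibitem[IM16]{IM} A. Iliev and L. Manivel. Hyperk\"ahler manifolds from the Tits--Freudenthal magic square. arXiv:1612.08173.
\bibitem[IIM16]{IIM} D. Inoue, A. Ito and M. Miura. Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians. arXiv:1607.07821.
\bibitem[KO73]{KO} S. Kobayashi and T. Ochiai. Characterizations of complex projective spaces and hyperquadrics. \emph{J. Math. Kyoto Univ.} 13, 1973.
\bibitem[Kol86]{Kol} J. Koll\'ar. Higher direct images of dualizing sheaves I. \emph{Ann. of Math.} 123, 1986.
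\bibitem[LP21]{LP} E. Lee and K.-D. Park. Complete intersection hyperk\"ahler fourfolds with respect to equivariant vector bundles over rational homogeneous varieties of Picard number one. arXiv:2108.13314.
\bibitem[Mat99]{Mat} D. Matsushita. On fibre space structures of a projective irreducible symplectic manifold. \emph{Topology} 38, 1999; Addendum, \emph{Topology} 40, 2001.
\bibitem[Ver07]{Ver} M. Verbitsky. Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds. \emph{Compos. Math.} 143, 2007.
\end{thebibliography}

\end{document}
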